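\documentclass{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,booktabs}
\usepackage[ruled]{algorithm2e}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\GFT}{\mathrm{GFT}}
\newcommand{\PRO}{\mathrm{PRO}}
\newcommand{\e}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}

\title{Posted Prices in Two-Sided Markets: Regret, Market Size, and Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A platform repeatedly posts personalized prices to a market of buyers and sellers with arbitrary private valuations. It sees only their answers, may never run a cumulative deficit, and competes in gain from trade with the best fixed budget-balanced prices on a fine grid. The minimax regret of this problem is known for one buyer and one seller. We determine it, up to logarithmic factors, for markets with many agents. Over $T$ rounds it is:
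\begin{itemize}
\item $T\,(n/\log T)^{2/3}$, up to a factor $O(\log^{4/3}n)$, in the first-come-first-served double auction with $n$ agents, for all horizons $n^3\le T\le 2^{cn}$. Thus the loss per round stalls near $n^{2/3}$, and it takes exponentially many rounds to remove it.
\item $\wt O(T^{3/4})$ in every fixed market, with any number of agents and goods and arbitrary combinatorial valuations. This is tight whenever agents answer simultaneously and trade requires at least two of them.
\item $\wt\Theta\bigl(T^{\max\{3/4,\,(n-2)/(n-1)\}}\bigr)$ if a trade needs the consent of $n$ agents and the platform sees only whether it took place.
\end{itemize}
\end{abstract}

\section{Introduction}

Posted prices are a standard way to run a two-sided market. They are truthful, they ask little of the agents, and they can be made budget balanced. They are not fully efficient, but under these requirements no mechanism is \cite{MS83}. Choosing good prices requires knowledge of the valuations, which a platform must acquire by watching who accepts.

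Cesa-Bianchi, Cesari, Colomboni, Fusco, and Leonardi \cite{CCCFL21} formulated this task as regret minimization for one buyer and one seller. The first direction they left open was the extension to markets with many buyers and sellers, heterogeneous distributions, and complex valuations. The bilateral problem is now well understood. For correlated or adversarial valuations, a platform that balances its budget over time has minimax regret $\wt\Theta(T^{3/4})$ \cite{BCCF24,CJLZ25}.

With many agents there are two questions. One is whether the exponent $3/4$ survives as the number of prices grows. The other is how long the platform must wait, as a function of the size of the market, before a rate in $T$ means anything. We show that the exponent survives in every market. In a double auction, however, it takes effect only after exponentially many rounds. Until then a different law holds, which we identify.

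\subsection{Overview of the Results}

We use the \emph{realistic feedback} of \cite{CCCFL21}: the platform observes each agent's answer, and neither the valuations nor its own reward. Our upper bounds hold for adversarial valuations and our lower bounds for i.i.d.\ ones. Table~\ref{tab} lists the rates.

\begin{table}[h]
\centering
\begin{tabular}{lllll}
\toprule
Market & Feedback & Horizon & Minimax regret & Theorems\\
\midrule
Double auction & realistic & $n^3\le T\le 2^{cn}$ & $T\,(n/\log T)^{2/3}$ & \ref{t:large-up}, \ref{t:large-low}\\
Any fixed market & realistic & $T\to\infty$ & $T^{3/4}$ & \ref{t:fixed-up}, \ref{t:fixed-low}\\
Multilateral trade & one bit & $T\to\infty$ & $T^{\max\{3/4,\,(n-2)/(n-1)\}}$ & \ref{t:bit}\\
\bottomrule
\end{tabular}
\caption{The first row is tight up to $O(\log^{4/3}n)$ and the others up to powers of $\log T$. The lower bound in the second row is for simultaneous markets in which trade requires at least two agents.}
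\label{tab}
\end{table}

\begin{itemize}
\item The main result is the first row. After $n^3$ rounds the platform can be within $O(n^{2/3})$ per round of the best prices. No polynomial number of further rounds improves this by more than a logarithmic factor, even with unlimited subsidies. The cause is the feedback: if valuations were revealed, exponential weights would give regret $O(n\sqrt{nT\log T})$.
\item In any market with $D$ prices the regret is $T^{3/4}(\log T)^{O(D)}$, and it is at most $T^{4/5}$ once $T\ge2^{CD}$. A double auction therefore passes from the first regime to the second when $\log T=\Theta(n)$.
\item In bilateral trade, seeing only whether the trade occurred gives the same rate as seeing both answers. This remains true for trades among at most five agents and fails from six on.
\end{itemize}

\subsection{Technical Challenges}

\paragraph{Large markets, upper bound.}
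Who gets served is a nonlinear function of how many agents accept, so marginal distributions do not suffice. We need the number of acceptances that prices $p$ \emph{would have} produced in a given round, for all $p$ at once. Offering each agent a random one of $K$ prices estimates this number with rounding error $n/K$ and noise $\sqrt{nK}$. These balance at $n^{2/3}$. At a cost in variance exponential in $k$, we reduce the noise by a factor $\sqrt k$ through deconvolution, and the rounding error by a factor $k$ through a truncated expansion in the agents affected by rounding. The result is $(n/k)^{2/3}$, with $k$ nearly $\log T$.

\paragraph{Large markets, lower bound.}
A large market gives $n$ bits per round, so structure shared by many agents is hard to hide. We build hidden coins that each move demand at one price by about $(n/k)^{2/3}$, and of which only a small fraction can be read in one round. The reward depends on a parity-like function of $k$ unknown coins.

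\paragraph{Fixed markets.}
The gain from trade is a nonnegative combination of orthant indicators. We bound all of them from above using few boxes, adapted to the learner's own distribution over prices. Testing a box may require a subsidy. The money must be earned first, and earning it is itself a learning problem in many dimensions. Our boxes allow that problem to be solved without subsidies.

\subsection{Further Related Work}

For bilateral trade, the $T^{3/4}$ rate was shown to be tight against a smoothed adversary in \cite{CCCFL24}. Global budget balance, and the plan of first saving money and then spending it, are due to Bernasconi et al.\ \cite{BCCF24}. Chen et al.\ \cite{CJLZ25} proved the matching lower bound. Theorem~\ref{t:fixed-low} adapts the four-point perturbations of these papers.

For several agents, Babaioff, Frey, and Nisan \cite{BFN24} learn from fully observed samples in small markets. Lunghi, Castiglioni, and Marchesi \cite{LCM25} study one seller together with a second-price auction among buyers. The closest work is by Castiglioni, Lunghi, and Marchesi \cite{CLM26a}. They learn an $n$-dimensional distribution function from one-bit queries and deduce regret $T^{3/4}\log(nT)^{O(n)}$ for all-or-nothing trade. Their setting has i.i.d.\ valuations, a reward per trade that is a known function of the prices, and no budget constraint. Our Bracketing lemma uses a range-tree decomposition \cite{Ben80} like theirs. Their boxes are adapted to the distribution of valuations, which does not exist against an adversary. Profit maximization is studied further in \cite{CLM26b,BCLM26}, and revenue maximization with sequential posted prices in \cite{SW23}.

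We also use exponential weights with estimated rewards \cite{ACFS02}, and the observation of \cite{CCCFL21} that an agent's surplus is an integral of yes/no answers. That exponentially many samples buy a polynomial gain in resolution is familiar from Gaussian deconvolution \cite{CH88}.

\section{The Two-Sided Market Learning Protocol}

A \emph{market} has $n$ agents. Agent $i$ has a finite set $X_i$ of options, such as bundles to buy or sell. It contains the null option $0$ and at least one other. Let $D=\sum_i(|X_i|-1)$. A valuation is a map $v_i\colon X_i\to[-1,1]$ and a price list is a map $p_i\colon X_i\to\R$, with $v_i(0)=p_i(0)=0$. Negative values are costs, and negative prices are payments to the agent.

In each round $t\in[T]$ new agents arrive with hidden valuations $v_t$, and the learner posts $P_t\in\R^D$. Given prices $p$, the agents answer in order. Agent $i$ is offered a set $X_i(a_1,\dots,a_{i-1})\subseteq X_i$ containing $0$. She answers with an option $a_i$ in it that maximizes $v_i-p_i$. Ties follow a fixed order in which $0$ is last. The market is \emph{simultaneous} if each agent is always offered all of $X_i$.

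Let $\cA$ be the set of answer profiles allowed by the offered sets, so $|\cA|\le2^D$. A known clearing rule executes an allocation $x(a)$ with $x_i(a)\in\{a_i,0\}$. We assume that withdrawing the unserved requests changes nothing: $x(a)\in\cA$ and $x(x(a))=x(a)$. A nonnull allocation of the form $x(a)$ is a \emph{deal}. The gain from trade and the profit are
\[
\GFT(p,v)=\sum_i v_i(x_i(a)),\qquad \PRO(p,v)=\sum_i p_i(x_i(a))\le \GFT(p,v).
\]
In the following examples, answering in this way is a dominant strategy.
\begin{description}
\item[Double auction:] there are $n/2$ buyers with $v_i\in[0,1]$ and $n/2$ sellers with $v_i\in[-1,0]$. Agent $i$ accepts if $v_i\ge p_i$. The $j$-th accepting buyer trades with the $j$-th accepting seller whenever both exist.
\item[Combinatorial market:] each seller owns one good and accepts or rejects its price. Buyers with arbitrary valuations then choose, in turn, a bundle of the goods still available. A seller is paid if her good is taken.
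\item[Multilateral trade:] each agent accepts or rejects a price, and trade occurs if all accept.
\end{description}

\subsection{Feedback and Budget}
Under \emph{realistic feedback} the learner observes $a$. Under \emph{one-bit feedback}, used only in Section~\ref{s:bit}, it observes whether trade occurred. A learner is \emph{globally budget balanced} (GBB) if, on every sequence of valuations, its cumulative profit is almost surely nonnegative at all times.

\subsection{Benchmark}
A price vector $p$ is \emph{balanced} if $\sum_ip_i(x_i)\ge0$ for every deal $x$. Raising prices preserves balance. Let $\cP_T$ be the set of balanced vectors in $[-2,2]^D$ whose entries are multiples of $1/T$, so $\ln|\cP_T|=O(D\log T)$. The regret is
\[
R_T=\max_{p\in\cP_T}\E\sum_{t=1}^T\bigl(\GFT(p,v_t)-\GFT(P_t,v_t)\bigr).
\]
The minimax regret $R_T^\star$ is its infimum over GBB learners of its supremum over valuation sequences. A lower bound for i.i.d.\ valuations is also a lower bound on $R_T^\star$.

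The grid is immaterial under a bounded-density assumption like that of \cite{CCCFL21}. Suppose each difference $v_i(x)-v_i(x')$, $x\neq x'$, has density at most $\bar f$. Rounding a balanced vector in $[-2,2]^D$ up to the grid then changes some answer with probability at most $D^2\bar f/T$. Competing with all such vectors thus adds at most $2nD^2\bar f$ to the regret.

Throughout, $c$ and $C$ are positive absolute constants. In Sections~\ref{s:fixed} and~\ref{s:bit}, $\wt O$ and $\wt\Theta$ hide constants and powers of $\log T$ that may depend on the market.

\section{The Optimism Lemma}

Our learners run exponential weights on estimates that never undervalue any action and are nearly unbiased on average over the current weights. Write $\E_t$ for expectation given the rounds before $t$.

\begin{lemma}[Optimism lemma]\label{l:opt}
Let $\cP$ be a finite set with bounded rewards $r_t\colon\cP\to\R$. Let $\mu_t(p)\propto\exp(\eta\sum_{s<t}\wh r_s(p))$, where the estimates satisfy $\eta\,\wh r_t\le1$ and
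\[
\E_t\wh r_t\ge r_t,\qquad \langle\mu_t,\E_t\wh r_t-r_t\rangle\le b,\qquad\langle\mu_t,\E_t\wh r_t^{\,2}\rangle\le W .
\]
Then for every $p\in\cP$ and every stopping time $\tau\le T$,
\[
\E\sum_{t\le\tau}\bigl(r_t(p)-\langle\mu_t,r_t\rangle\bigr)\le\frac{\ln|\cP|}{\eta}+(b+\eta W)T .
\]
\end{lemma}
\begin{proof}
Since $e^z\le1+z+z^2$ for $z\le1$, telescoping the logarithm of the total weight gives
\[
\eta\sum_{t\le\tau}\wh r_t(p)-\ln|\cP|\le\sum_{t\le\tau}\bigl(\eta\langle\mu_t,\wh r_t\rangle+\eta^2\langle\mu_t,\wh r_t^{\,2}\rangle\bigr).
\]
The event $\{t\le\tau\}$ is determined before round $t$. Take expectations and apply the three hypotheses.
\end{proof}

All our upper bounds follow Algorithm~\ref{alg}. A \emph{probe} is a price vector posted for information, and it need not be balanced.

\begin{algorithm}[h]
\textbf{input:} probing rate $\gamma$, step size $\eta$, bound $\Delta$ on the deficit of one probe\;
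\textbf{saving phase:} post balanced prices until the total profit reaches $B=\Delta\lceil2\gamma T\rceil$\;
\textbf{learning phase:} \While{fewer than $\lceil2\gamma T\rceil$ probes have been made}{
compute the exponential weights $\mu_t$ on $\cP_T$\;
with probability $\gamma$, post a probe and build $\wh r_t$ from the answers\;
otherwise, post $P_t\sim\mu_t$ and set $\wh r_t=0$\;
}
post $(2,\dots,2)$ in any remaining rounds\;
\caption{Save and Probe (stopped at time $T$)}\label{alg}
\end{algorithm}

The algorithm is GBB by construction. By a Chernoff bound, it exhausts its probes with probability at most $e^{-\gamma T/3}$. Hence its regret after the saving phase is at most the bound of Lemma~\ref{l:opt} for $r_t=\GFT(\cdot,v_t)$, plus
\begin{equation}\label{e:overhead}
2n\gamma T+nTe^{-\gamma T/3}.
\end{equation}
During the saving phase its gain from trade is nonnegative, so there it suffices to bound the gain of the benchmark.

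\section{Large Double Auctions}

All implicit constants in this section are absolute.

\subsection{Probing a Large Market}

\begin{theorem}\label{t:large-up}
In the double auction with $n$ agents and realistic feedback, for $n^3\le T\le2^n$,
\[
R_T^\star\le C\,T\,\min\Bigl\{n,\ \frac{n\log^2n}{\log T}\Bigr\}^{2/3}.
\]
\end{theorem}

We use two properties of the clearing rule. First, one more acceptance adds a trade, replaces one served agent, or does nothing. So changing one answer changes the gain from trade by at most $2$.

Second, given answers $a\in\{0,1\}^n$, put $Z_i=\sum_{j\ne i}\sigma_{ij}a_j-\frac12$. Here $\sigma_{ij}$ is $1$ if $j$ is on the other side of the market from $i$, is $-1$ if $j$ precedes $i$ on the same side, and is $0$ otherwise. An accepting agent $i$ is served exactly when $Z_i>0$. The accepting agents on one side have distinct half-integer values of $Z_i$. Therefore
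\begin{equation}\label{e:queue}
\GFT=\sum_iv_ia_i\,\I\{Z_i>0\},\qquad\text{and}\qquad\sum_ia_i\min\{1,s^2/Z_i^2\}=O(s)\quad\text{for }s\ge1 .
\end{equation}

\begin{lemma}[Probing lemma]\label{l:probe}
Let $(\beta,V)$ be either
\[
\text{\emph{(a)}}\ \ (n^{2/3},\,Cn^2),\qquad\text{or}\qquad\text{\emph{(b)}}\ \ \bigl((n/k)^{2/3},\,n^{Ck}\bigr)\ \text{ for an integer }k\in[\log_2n,\,n].
\]
For every distribution $\mu$ on $\cP_T$ there are a random probe in $[-2,2]^n$ and statistics $Y(p)$, $p\in\cP_T$, computed from the learner's randomness and the answers, such that for all $v$ and $p$,
\[
\E Y(p)\ge\GFT(p,v),\qquad\langle\mu,\E Y-\GFT(\cdot,v)\rangle=O(\beta),\qquad\E Y(p)^2\le V .
\]
\end{lemma}

\begin{proof}
Put $k=1$ in case (a), and let $K=\lceil(n/k)^{1/3}\rceil$.

\emph{The probe.} The coarse grid of agent $i$ consists of $\pm2$ and the $j/K$-quantiles of $p_i$ under $\mu$, for $0<j<K$. Her fine grid also contains the $j/n$-quantiles. Independently for each agent, choose one of the coarse grid, the fine grid, and the interval $[-2,2]$, each with probability $1/3$. Post a uniform point of the chosen set.

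For a grid point $y$, importance weighting gives unbiased estimates of
\[
\I\{v_i\ge y\}\qquad\text{and of}\qquad v_i\I\{v_i\ge y\}=y\,\I\{v_i\ge y\}+\int_y^2\I\{v_i\ge s\}\,ds .
\]
They have mean absolute value $O(1)$. Their second moment is $O(K)$ on the coarse grid and $O(n)$ on the fine grid. Estimates for different agents are independent. We mark these estimates, and affine combinations of them, with hats.

Fix $p$. Let $a^-$ and $a^+$ be the answers to $p$ rounded down and up to the coarse grids. Put $\rho_j=a_j^--a_j^+\in\{0,1\}$ and $R=\sum_j\rho_j$. Define $R'$ in the same way with the fine grids. We have $\rho_j=1$ only if $p_j$ lies strictly inside one grid gap, which is determined by $v_j$. So for every $v$, the $\mu$-averages of $R$ and $R'$ are at most $n/K$ and $1$.

\emph{Case (a).} Take $a=a^-$ and $u_i=v_ia_i$. The gain from trade under $a$ is within $2R$ of $\GFT(p,v)$. The estimate $\wh Z_i$ has variance $O(nK)$ and is independent of $\wh u_i$. By Chebyshev's inequality and \eqref{e:queue}, the mean of $\sum_i\wh u_i\I\{\wh Z_i>0\}$ is within $O(\sqrt{nK})$ of the gain from trade under $a$. Hence
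\[
Y(p)=\sum_i\wh u_i\,\I\{\wh Z_i>0\}+2\wh R+C\sqrt{nK}
\]
is optimistic. Its average bias is $O(n/K+\sqrt{nK})=O(n^{2/3})$ and its second moment is $O(n^2)$.

\emph{Case (b), step 1: smoothing.} Now let $a$ be the answers to $p$ rounded down to the fine grids. Put $u_i=v_ia_i$ and $d_j=a_j-a_j^+$, so that $0\le d_j\le\rho_j$. Let $R_i=R-\rho_i$.

Let $X$ have density proportional to $(\sin(x/16)/x)^4$. It has finite variance, and its characteristic function vanishes outside $[-\frac14,\frac14]$. For $\ell\ge1$ put $\Phi_\ell(z)=\P[0\le z+\ell X\le2n]$. Chebyshev's inequality and Fourier inversion give, for $0<|z|\le n$,
\begin{equation}\label{e:phi}
|\Phi_\ell(z)-\I\{z>0\}|\le\min\{1,C\ell^2/z^2\},\qquad\Phi_\ell(z)=\int_{|\omega|\le1/(4\ell)}e^{\ii\omega z}\phi_\ell(\omega)\,d\omega,\quad\int|\phi_\ell|\le n .
\end{equation}

We let the scale $\ell$ grow with $R$. Let $\Gamma$ be a sum of $k+1$ independent standard exponentials, so $\E[1/\Gamma]=1/k$. Let $\ell(r)$ be the smallest of $\beta,2\beta,4\beta,\dots$ that exceeds $r/\Gamma$. For $\ell$ in this sequence,
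\begin{equation}\label{e:H}
\P[\ell(r)\le\ell]=H_\ell(r):=e^{-r/\ell}\sum_{m=0}^k\frac{(r/\ell)^m}{m!}\le2^ke^{-r/(2\ell)} .
\end{equation}
Define $\Psi_i=\E_\Gamma\bigl[\Phi_{\ell(R_i)}(Z_i)\,\I\{\ell(R_i)\le n\}\bigr]$. Since $\ell(R_i)\le\ell(R)$ and $|Z_i|\le n$, \eqref{e:phi} and \eqref{e:queue} yield
\begin{equation}\label{e:smooth}
\sum_ia_i\,|\Psi_i-\I\{Z_i>0\}|=O\bigl(\E_\Gamma\ell(R)\bigr)=O(\beta+R/k).
\end{equation}
There are at most $n$ scales below $n$. So by \eqref{e:phi} and \eqref{e:H}, $\Psi_i$ is a linear combination, with known coefficients of total absolute weight at most $2n^2$, of quantities
\begin{equation}\label{e:target}
H_\ell(R_i)\prod_{j\ne i}e^{\ii\omega\sigma_{ij}a_j},\qquad\ell\ge\beta,\quad|\omega|\le\frac1{4\ell}.
\end{equation}

\emph{Step 2: truncation.} Fix $i,\ell,\omega$ and put $\alpha_j=e^{\ii\omega\sigma_{ij}}-1$, so $|\alpha_j|\le|\omega|$. Consider the entire function
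\[
F(\zeta,\xi)=\prod_{j\ne i}f_j,\qquad f_j=e^{\ii\omega\sigma_{ij}a_j^+}\,e^{-(1-\zeta)\rho_j/\ell}\,(1+\xi\alpha_jd_j).
\]
Let $F_{m,m'}$ be its coefficient of $\zeta^m\xi^{m'}$. Then \eqref{e:target} equals $\sum_{m\le k}\sum_{m'\ge0}F_{m,m'}$. By \eqref{e:H}, dropping the terms with $m'>4k$ changes this sum by at most
\[
H_\ell(R_i)\,2^{-4k}(1+2|\omega|)^{R_i}\le2^{-3k}\le n^{-3}.
\]

\emph{Step 3: estimation.} Let $\delta=e^{-(1-\zeta)/\ell}-1$. Since $a_j^+\rho_j=0$ and $d_j\le\rho_j$,
\[
f_j=1+\alpha_ja_j^++\delta\rho_j+(1+\delta)\xi\alpha_jd_j .
\]
This is affine in answers at grid points, so it has an unbiased estimate $\wh f_j$. By independence, $\wh F=\prod_{j\ne i}\wh f_j$ is unbiased for $F$.

On the torus $|\zeta|=1$, $|\xi|=1/n$ we have $|\delta|\le2/\beta$, $|1+\delta|\le1$, and $|f_j|\le1+1/n$. Only the last term of $f_j$ uses the fine grid, and it carries the factor $\xi$. Thus $\wh f_j$ has variance $O(K/\beta^2)=O(k/n)$, and $\E|\wh F|^2\le e^{O(k)}$. Cauchy's integral formula on this torus gives an unbiased estimate of $F_{m,m'}$ with $L^2$ norm at most $n^{m'}e^{O(k)}$.

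Sum over $m\le k$ and $m'\le4k$, form the linear combination from step~1, and take the real part. We obtain a statistic $\wh\Psi_i$, independent of $\wh u_i$, with $|\E\wh\Psi_i-\Psi_i|\le2/n$ and $\E\wh\Psi_i^2\le n^{O(k)}$. By \eqref{e:smooth},
\[
Y(p)=\sum_i\wh u_i\wh\Psi_i+C(\beta+\wh R/k)+2\wh{R'}
\]
is optimistic for a large enough $C$. Its average bias is $O(\beta+n/(Kk)+1)=O(\beta)$ and its second moment is $n^{O(k)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:large-up}]
Take $(\beta,V)$ from Lemma~\ref{l:probe} and let $h=1/\lceil n/\beta\rceil$. Run Algorithm~\ref{alg} with $\gamma=h^3$, $\eta=\gamma\beta/(2V)$, and $\Delta=2n$.

\emph{Saving phase.} In each round draw $j$ uniformly from $\{0,\dots,1/h-1\}$. Offer every seller the payment $jh$ and charge every buyer $(j+1)h$. Fix $p\in\cP_T$, and consider the pairs that trade under $p$ with surplus at least $2h$. For each such pair, both agents accept our prices for some $j$. So our expected profit is at least $h^2$ times the number of these pairs, and
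\[
\GFT(p,v_t)\le hn+h^{-2}\,\E_t\PRO(P_t,v_t).
\]
The phase collects at most $B+n$. Its regret is therefore at most $hnT+h^{-2}(B+n)=O(\beta T+n^3)=O(\beta T)$.

\emph{Learning phase.} Probe as in Lemma~\ref{l:probe} with $\mu=\mu_t$. After a probe set
\[
\wh r_t(p)=\frac{\min\{Y(p),V/\beta\}+\beta}{\gamma}.
\]
Clipping lowers the mean of $Y(p)$ by at most $\beta$. Since $\beta^2\le V$, Lemma~\ref{l:opt} applies with $b=O(\beta)$ and $W=4V/\gamma$. Adding \eqref{e:overhead}, the total regret is
\begin{equation}\label{e:total}
O\Bigl(\beta T+\frac{Vn^4\log T}{\beta^4}+nTe^{-\gamma T/3}\Bigr).
\end{equation}
In case (a), the middle term is $O(n^{10/3}\log T)$ and $\gamma T=\Omega(n^2)$. As $T\ge n^3$, the regret is $O(n^{2/3}T)$.

Now let $k=\lfloor c\log T/\log n\rfloor$ for a small constant $c$. Then $k\le n$. If $k<\log_2n$, then $\log T=O(\log^2n)$ and case (a) already proves the theorem. Otherwise use case (b). For small $c$ we have $V\le T^{1/2}$ and $n^4\le T^{1/4}$, so $\gamma T\ge n$. Then \eqref{e:total} is $O(\beta T)=O\bigl(T(n\log n/\log T)^{2/3}\bigr)$.
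\end{proof}

\subsection{$T(n/\log T)^{2/3}$ Lower Bound}

\begin{theorem}\label{t:large-low}
In the double auction with $n$ agents and realistic feedback, let $n^3\le T\le2^{cn}$. For every learner, even one with no budget constraint, there is an i.i.d.\ sequence of valuations on which
\[
R_T\ge c\,T\,(n/\log T)^{2/3}.
\]
\end{theorem}

\begin{proof}
Let $k=\lceil2\log_2(100T)\rceil$, and let $K$ be the largest even integer with $kK^3\le2n$. For small $c$ we have $K\ge480$. Put
\[
g=K^3/8,\qquad N=kg\le n/4,\qquad\omega=2\pi K/g=16\pi/K^2 .
\]
The first $N$ buyers form $k$ \emph{blocks} of size $g$, and the next $N$ form the \emph{tail}. The first $N$ sellers have cost $0$. All remaining buyers have value $0$ and all remaining sellers have cost $1$.

\paragraph{Step 1: the instances.}
With probability $2/3$ a round is \emph{quiet}: block buyers have value $0$ and tail buyers have value $1/4$. Otherwise it is \emph{busy}. In a busy round, draw independent fair bits $\theta_{b,j}$ for $b\in[k]$ and $j\in[K]$. Given these bits, each buyer of block $b$ independently receives a level. It is $0$ or $2K+1$ with probability $1/4$ each, and it is $2j-1+\theta_{b,j}$ with probability $1/(2K)$ for each $j\in[K]$. Her value is $\frac12+\text{level}/T\le\frac34$.

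Let $M_{b,j}$ count the buyers of block $b$ with level at least $2j$. For $z\in[K]^k$ let $M_z=\sum_bM_{b,z_b}$. Expectations involving these variables are conditional on a busy round. Since $\cos^2+\sin^2=1$, we can fix $\psi\in\{\cos,\sin\}$ so that $\E\,\psi(\omega M_z)^2\ge\frac12$ for at least half of all $z$. Call these $z$ \emph{good}.

The tail values in a busy round depend on a sign $\varphi\in\{\pm1\}$. The $m$-th tail buyer, counted from the end, has value
\[
\frac12-\varphi\,\frac{\psi(\omega m)-\psi(\omega(m-1))}{4\omega}\in\Bigl[\frac14,\frac34\Bigr].
\]
In instance $0$, the sign is fair and independent of everything else. In instance $z$, its conditional mean given the bits and levels is $\psi(\omega M_z)$.

\paragraph{Step 2: one round says little about most $z$.}
For prices $p$, let $A=(A_1,\dots,A_k)$ be the answers of the blocks in a busy round. Define
\[
\chi(p,z)=\E\bigl|\E[e^{\ii\omega M_z}\mid A]\bigr|^2 .
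\]
We claim that for every $p$, the average of $\chi(p,z)$ over $z\in[K]^k$ is at most $2^{-k}$.

Fix a block $b$. Given the bits, its answers are independent. The law of each answer depends on at most one bit, which moves the acceptance probability by $1/(2K)$ within $[\frac14,\frac34]$. Bounding relative entropy by the chi-square divergence, each answer has mutual information at most $1/(3K^2)$ with the bits. The bits are independent, so $\sum_jI(\theta_{b,j};A_b)\le g/(3K^2)$. Pinsker's inequality gives
\[
\frac1K\sum_j\E\bigl(\E[(-1)^{\theta_{b,j}}\mid A_b]\bigr)^2\le\frac{2g}{3K^3}=\frac1{12}.
\]
Given the bits, $M_{b,j}$ is binomial with mean $g/4+g(K-j+\theta_{b,j})/(2K)$ and variance at most $g/4$. Hence $e^{\ii\omega M_{b,j}}$ differs from a fixed unit multiple of $(-1)^{\theta_{b,j}}$ by at most $\omega^2g/4=8\pi^2/K$ in mean square. Therefore
\[
\frac1K\sum_j\E\bigl|\E[e^{\ii\omega M_{b,j}}\mid A_b]\bigr|^2\le\frac16+\frac{16\pi^2}K\le\frac12 .
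\]
The blocks are independent, so $\chi$ is a product over blocks. The claim follows.

\paragraph{Step 3: uninformative prices are bad.}
Modify any price vector $p$ by the following operations, in order. None of them changes $A$ or lowers the expected gain from trade.
\begin{enumerate}
\item Price out the remaining buyers and sellers. They come last, and their trades have nonpositive surplus.
\item Make all $N$ zero-cost sellers accept.
\item Raise every nonpositive block price to $\frac12$. This only removes buyers of value $0$.
\item Lower each tail price to $0$, one at a time. If the price exceeded $\frac14$, this gains $\frac14$ in a quiet round and loses at most $\frac12$ in a busy one.
\end{enumerate}
Under the modified prices a quiet round yields $N/4$. In a busy round, the $M$ accepting block buyers displace the last $M$ tail buyers. Telescoping, the gain from trade is
\[
\frac N2-\frac{\varphi\,\psi(\omega N)}{4\omega}+\frac{\varphi\,\psi(\omega M)}{4\omega}+\epsilon,\qquad0\le\epsilon\le\frac{N(2K+1)}T\le1 .
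\]
The first two terms do not depend on the prices. Since $M$ is a function of $A$, in instance $z$ we have $\E[\varphi\,\psi(\omega M)]\le\sqrt{\chi(p,z)}$.

On the other hand, consecutive levels are $1/T$ apart. So some modified vector with nonnegative entries on the grid has $M=M_z$. It lies in $\cP_T$, and for good $z$ it has $\E[\varphi\,\psi(\omega M)]\ge\frac12$. Thus in a good instance $z$, posting $p$ has expected regret at least
\begin{equation}\label{e:gap}
\frac1{12\omega}\Bigl(\frac12-\sqrt{\chi(p,z)}\Bigr)-1 .
\end{equation}

\paragraph{Step 4: conclusion.}
After each round, tell the learner whether it was busy and, if so, reveal $(A,\varphi)$. This determines all answers. At prices $p$, the laws of this observation in instances $0$ and $z$ are within total variation $\sqrt{\chi(p,z)}$. Coupling round by round, the laws of the whole history are within
\[
s_z=\sum_{t=1}^T\E_0\sqrt{\chi(P_t,z)} .
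\]
By Step~2, the average of $s_z$ is at most $T2^{-k/2}\le1/100$. So some good $z$ has $s_z\le1/50$. In that instance, $\E\sqrt{\chi(P_t,z)}\le2s_z\le1/25$ for every $t$. Since $1/\omega=K^2/(16\pi)$ and $K\ge480$, \eqref{e:gap} gives $R_T=\Omega(TK^2)=\Omega\bigl(T(n/\log T)^{2/3}\bigr)$.
\end{proof}

\section{Arbitrary Markets over Long Horizons}\label{s:fixed}

\subsection{The Bracketing Lemma}

For $z,y\in\R^d$ let $O_z(y)=\I\{y\ge z\}$, with the coordinatewise order. A \emph{box} is a set $\prod_{j\le k}[a_j,b_j)\times\R^{d-k}$, where $b_j=\infty$ is allowed.

\begin{lemma}[Bracketing lemma]\label{l:bracket}
Let $Z$ be a finite family of points in $\R^d$ with nonnegative weights $\nu(z)$ of total at most $2^L\e$, where $L\ge0$ is an integer. Put $\Lambda=\binom{L+d}d$. There are at most $2^L\Lambda$ pairs $(Z_u,E_u)$, each a subfamily of $Z$ and a box whose finite endpoints are coordinates of points of $Z$, such that $U_z=\sum_{u:\,z\in Z_u}\I_{E_u}$ satisfies:
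\begin{enumerate}
\item $U_z\ge O_z$ for all $z$, and $\sum_z\nu(z)(U_z-O_z)\le\Lambda\e$ everywhere;
\item each $z$ belongs to at most $\Lambda$ of the $Z_u$;
\item for each $u$, some $z\in Z_u$ has $z_j\le a_j$ for all constrained coordinates $j\le k$ of $E_u$.
\end{enumerate}
\end{lemma}

\begin{proof}
We allow a cap $b\le\infty$ exceeding all first coordinates in $Z$. We replace $O_z(y)$ by $O_z(y)\I\{y_1<b\}$, and require all boxes to lie in $\{\min_zz_1\le y_1<b\}$. The lemma is the case $b=\infty$.

Induct on $d+L$. An empty family needs no pairs. If $d=0$, the pair $(Z,\R^0)$ is exact. If $L=0$, take the single box $[\min_zz_1,b)\times\R^{d-1}$.

Otherwise let $m$ be a weighted median of the first coordinates. Then $Z_-=\{z_1<m\}$ and $Z_+=\{z_1>m\}$ each have weight at most $2^{L-1}\e$. Take the union of three lists:
\begin{itemize}
\item the list for $Z_-$ with parameters $(d,L-1)$ and cap $m$;
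\item the list for $Z_+$ with parameters $(d,L-1)$ and cap $b$;
\item the uncapped list for the last $d-1$ coordinates of $Z\setminus Z_+$, with parameters $(d-1,L)$ and every box multiplied by $[m,b)$.
\end{itemize}
For each $z$, the targets of the lists containing $z$ add up to its own target. If $y_1<m$, only the first list has any excess at $y$. Otherwise only the other two do. Each point belongs to at most one of the first two lists. The numerical bounds now follow from $\binom{L+d}d=\binom{L-1+d}d+\binom{L+d-1}{d-1}$. Item~3 is inherited because $z_1\le m$ on $Z\setminus Z_+$.
\end{proof}

Consider rewards on a finite set $\cP$ of the form
\begin{equation}\label{e:orthant}
r_t(p)=\sum_{\kappa\in\cC}\sum_zm_{p,\kappa}(z)\,O_z(w_{t,\kappa}).
\end{equation}
Here $\cC$ is a finite set of \emph{channels}, and $w_{t,\kappa}$ is a hidden vector of dimension at most $D$. The $m_{p,\kappa}$ are known nonnegative measures with finite support, of total mass at most $1$ for each $p$. A \emph{test} $(\kappa,y_1,\dots,y_k)$ returns whether the first $k$ coordinates of $w_{t,\kappa}$ are at least $y_1,\dots,y_k$. From now on
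\[
L=\lceil\tfrac14\log_2T\rceil,\qquad\e=2^{-L},\qquad\Lambda=\tbinom{L+D}D .
\]

\begin{lemma}\label{l:test}
Let $G=|\cC|2^D\Lambda$. A learner that makes one test with probability $\e$ in each round can form estimates for which the bound of Lemma~\ref{l:opt} is $O(GT^{3/4}\ln(2|\cP|))$. Every tested $y_j$ is a coordinate of a support point. The tested vector dominates the first $k$ coordinates of a support point of its channel.
\end{lemma}

\begin{proof}
In each channel, apply Lemma~\ref{l:bracket} with weights $\nu=\sum_p\mu_t(p)m_{p,\kappa}$. By inclusion--exclusion, the indicator of a box is a signed sum of tests at its finite corners, of which there are at most $2^D$. So there are $N\le G/\e$ triples consisting of a channel $\kappa$, a pair $u$, and a corner.

In a test round choose a triple uniformly. Let $\wh r_t(p)$ be $(N/\e)\,m_{p,\kappa}(Z_u)$ times the sign of the corner times the test result. In other rounds let $\wh r_t=0$. Then $\E_t\wh r_t(p)$ is \eqref{e:orthant} with $U_z$ in place of $O_z$. Item~1 gives optimism and $b\le G\e$. Item~2 gives $W\le(N/\e)2^D\Lambda\le G^2/\e^2$. Take $\eta=\e^3/G$. The domination claim is item~3.
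\end{proof}

\subsection{$T^{3/4}$ Upper Bound}

\begin{theorem}\label{t:fixed-up}
In every market with realistic feedback and $T\ge2$,
\[
R_T^\star\le2^{O(D)}\Lambda\,T^{3/4}\log^2T=\wt O(T^{3/4}).
\]
In particular, $R_T^\star\le T^{4/5}$ whenever $T\ge2^{CD}$.
\end{theorem}

\begin{proof}
Run Algorithm~\ref{alg} with $\gamma=\e$ and $\Delta=14n$, so $B=O(nT^{3/4})$.

\emph{Learning phase.} The channels are the profiles $a\in\cA$. Channel $a$ has a coordinate $(i,x)$ for each agent $i$ and each option $x\ne a_i$ offered to her along $a$. Put
\[
w_{i,x}=v_i(a_i)-v_i(x),\qquad z_{i,x}=p_i(a_i)-p_i(x).
\]
The answers are $a$ exactly when $w\ge z$, with strict inequality where $x$ wins ties. Only finitely many thresholds will be used. So after lowering $w$ slightly in those coordinates, all comparisons are weak. Coordinates $(i,0)$ are not lowered.

The gain from trade is the profit plus the utilities $w_{i,0}-z_{i,0}\in[0,3]$ of the served agents. Up to an error of $n/T$ it therefore equals
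\[
\sum_{a\in\cA}\Bigl[\Bigl(\sum_ip_i(x_i(a))\Bigr)O_z(w)+\frac1T\sum_{i:\,x_i(a)\ne0}\ \sum_{s=1}^{3T}O_{z+(s/T)e_{i,0}}(w)\Bigr],
\]
where $e_{i,0}$ is a unit vector. Since $p$ is balanced, this has the form \eqref{e:orthant} after division by $5n|\cA|$.

Every test can be performed by a probe. Extend $y$ by $-3$ on the untested coordinates. If $a_i=0$, set $p_i(x)=-y_{i,x}$. Otherwise set $p_i(a_i)=y_{i,0}$ and $p_i(x)=y_{i,0}-y_{i,x}$. Price the options not offered along $a$ at $2$. The test succeeds exactly when the answers are $a$. Thresholds lie in $[-7,7]$, so the deficit is at most $14n$. By Lemma~\ref{l:test} and \eqref{e:overhead}, the regret after the saving phase is at most $\mathcal E:=2^{O(D)}\Lambda T^{3/4}\log T$.

\emph{Saving phase.} Let the set of \emph{fees} consist of $0$ and the powers of two in $(1/(2T),2]$. An \emph{expert} is a tuple $(p,x,i,\phi)$, where $p\in\cP_T$, $x$ is a deal, $i$ is an agent served in $x$, and $\phi$ is a fee. Its price vector $q$ is obtained from $p$ by adding $\phi$ to $p_i(x_i)$ and raising the prices of all options outside $x$ to $2$. Since $q\ge p$, it is balanced. Its reward is
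\[
r_t(p,x,i,\phi)=\Bigl(\phi+\sum_jp_j(x_j)\Bigr)\,\I\{v_{t,j}(x_j)\ge q_j(x_j)\text{ for all }j\}.
\]
On this event the answers are $x$, and $x$ is executed. Hence $r_t\le\PRO(q,v_t)$.

After scaling, these rewards have the form \eqref{e:orthant}. There is one channel per deal, with its agents listed in the order in which they answer. Run exponential weights over the experts, with the estimates of Lemma~\ref{l:test}.

A requested test dominates the first $k$ deal prices of some expert $q$ of its channel. To perform it, raise those $k$ prices of $q$ to $y$, and observe whether the first $k$ agents of the deal request their options. This vector is balanced, so the phase needs no subsidy.

Let $\tau$ be the last round of the phase. The phase collects at most $B+n$, and it posts an expert's vector with probability $1-\e\ge\frac12$ in each round. So every expert has expected total reward at most $2(B+n)+\mathcal E$ up to time $\tau$.

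Finally, suppose that $p\in\cP_T$ executes the deal $x$ in some round. For each served agent $i$, let $\phi_i$ be the largest fee not exceeding her utility. Her utility is at most $2\phi_i+1/T$, and the expert $(p,x,i,\phi_i)$ earns $\phi_i+\PRO(p,v_t)$. Thus
\[
\GFT(p,v_t)\le\frac nT+2\sum_{x,i,\phi}r_t(p,x,i,\phi).
\]
The sum has $2^{O(D)}\log T$ terms, which proves the first bound. The second follows from $\Lambda\le(1+1/s)^D(1+s)^L$ with a small constant $s>0$.
\end{proof}

\subsection{$T^{3/4}$ Lower Bound}

\begin{theorem}\label{t:fixed-low}
Consider a simultaneous market that has at least one deal, and in which every deal serves at least two agents. Under realistic feedback, every GBB learner has regret $\Omega(T^{3/4})$ on some i.i.d.\ sequence.
\end{theorem}

\begin{proof}
Let $T$ be large, $K=\lceil T^{1/4}\rceil$, and $h=\lfloor T/(22K)\rfloor/T$. Take a deal $x$ with the fewest agents, and call two of them the seller and the buyer. They value their options in $x$ at $-hs$ and $hb$, where $s\in[8K]$ and $b\in[11K]$ are random. The other options in $x$ have value $0$, and all options outside $x$ have value $-1$. Then every other deal has nonpositive gain from trade. In a double auction, giving the other buyers value $0$ has the same effect.

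Any prices induce integer thresholds $(p,q)$. The seller requests her option in $x$ iff $s\le p$, and the buyer does so iff $b\ge q$. These two bits determine all answers. If $x$ is executed, the profit is at most $h(q-p)$. Hence
\[
\E[\GFT+\PRO]\le h\max\{0,J(p,q)\},\qquad J(p,q)=\E\bigl[(b-s+q-p)\,\I\{s\le p,\ b\ge q\}\bigr].
\]
By GBB, the sum of these bounds over the rounds also bounds the learner's expected gain from trade. For $j\in[8K]$, the benchmark can earn $hJ(j,j)$ per round. It pays the seller $hj$, charges the buyer $hj$, and prices the rest of $x$ at $0$ and all other options at $2$.

In instance $0$, $s$ is uniform on $[8K]$, and $b-s$ is independent and uniform on $\{0,K,2K,3K\}$. With $u=p-q$,
\[
J(p,q)\le\frac1{32K}\sum_{m\in\{0,K,2K,3K\}}(m+u+1)_+(m-u)_+\le J^\star:=\frac1{32K}\sum_mm(m+1).
\]
Equality holds at $p=q\in(3K,4K]$. If $q>p+K$, the term $m=K$ vanishes, so $J\le J^\star-K/32$. Call such rounds \emph{costly}. In instance $0$ each of them contributes $\Omega(1)$ to the regret.

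For $j\in(3K,4K]$, put $b_1=j+K$, $b_2=j+1+2K$, and $\zeta=1/(64K)$. Instance $j$ moves mass $\zeta$ from $(j,b_1)$ to $(j,b_2)$, and mass $\zeta$ from $(j+1,b_2)$ to $(j+1,b_1)$. This changes $J$ as follows:
\begin{itemize}
\item if $p\ne j$, it increases by at most $\zeta$;
\item if $p=j$ and $q\le b_1$, it increases by exactly $\zeta(K+1)$;
\item if $p=j$ and $q>b_1$, it changes by $O(1)$ and so stays below $J^\star$.
\end{itemize}
In instance $j$, each round with $p\ne j$ thus contributes at least $h\zeta K=\Omega(1/K)$ to the regret, and the other rounds contribute at least $0$.

The marginals of $s$ and $b$ are unchanged. So the law of the answers differs from that of instance $0$ only if $p=j$ and $b_1<q\le b_2$. Such a round is costly. In it all four answer patterns have probability at least $1/32$ in instance $0$, so the relative entropy is $O(\zeta^2)$.

If instance $0$ has at least $cK^3$ costly rounds in expectation, its regret is $\Omega(T^{3/4})$. Otherwise the relative entropy between the histories in instances $0$ and $j$ is $O(c)$ on average over $j$. For small $c$, Pinsker's inequality shows that some instance $j$ has at most $T/K+T/4$ expected rounds with $p=j$. Its regret is $\Omega(T/K)=\Omega(T^{3/4})$.
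\end{proof}

\section{Multilateral Trade with One Bit}\label{s:bit}

The saving phase of Theorem~\ref{t:fixed-up} uses the answers of some agents in rounds where others reject. Without these answers, the cost of earning the budget can dominate the regret.

\begin{theorem}\label{t:bit}
In multilateral trade among a fixed number $n\ge2$ of agents, with one-bit feedback,
\[
R_T^\star=\wt\Theta\bigl(T^{\max\{3/4,\,(n-2)/(n-1)\}}\bigr).
\]
\end{theorem}

\begin{proof}
\emph{Lower bound.} Theorem~\ref{t:fixed-low} gives $T^{3/4}$. For the other term let $n\ge3$ and $u=(2T)^{-1/(n-1)}/n$. Draw the costs of $n-1$ sellers once, independently and uniformly from $[0,1/n]$. Give the buyer a value equal to their sum plus $u$. Use this $v$ in every round. For large $T$, rounding $v$ down to the grid gives a balanced vector that gains $u$ per round.

Fix the learner's random bits. Until its first trade it posts a sequence that does not depend on $v$. By GBB, the first trade occurs at some $p\le v$ with $\sum_ip_i\ge0$. This forces $v_i\in[p_i,p_i+u]$ for all $i$, which for a given $p$ has probability at most $(nu)^{n-1}=1/(2T)$. So with probability at least $\frac12$ no trade ever occurs. The regret is at least $uT/2$ for some $v$.

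\emph{Upper bound.} Keep the learning phase of Theorem~\ref{t:fixed-up}. Only the channel in which everyone accepts carries any reward, so its tests need only the trade bit. It remains to save $B=O(nT^{3/4})$.

Let $u_0=T^{-1/(n-1)}$. Let $u$ range over the $S=O(\log T)$ powers of two in $[u_0,1/n]$. Let $Q_u$ be the set of vectors in $[-3,3]^n$ whose entries are multiples of $u$ and sum to $u$. Then $|Q_u|\le(7/u)^{n-1}$.

We run one copy of Exp3 \cite{ACFS02} for each scale. In each round choose $u$ uniformly. Post a vector drawn from the equal mixture of the uniform distribution and the exponential weights on $Q_u$. The estimate for the posted vector is the trade bit divided by its overall probability, and all other estimates are $0$. The step size is $1/(2S|Q_u|)$.

Using $e^z\le1+2z$ on $[0,1]$, the total estimate of any $q\in Q_u$ is at most $2S|Q_u|\ln|Q_u|$ plus $4S$ times the number of trades made at scale $u$. Multiply by $u$ and take expectations up to the end $\tau$ of the phase:
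\begin{equation}\label{e:exp3}
\E\sum_{t\le\tau}\PRO(q,v_t)\le2Su|Q_u|\ln|Q_u|+4S(B+1)=\wt O\bigl(T^{(n-2)/(n-1)}+T^{3/4}\bigr).
\end{equation}

Fix $p\in\cP_T$, and lower it to some $p'\in[-2,2]^n$ with sum $0$. Define $q^{u,i}\in Q_u$ by rounding $p'$ down to multiples of $u$ and then raising coordinate $i$ until the sum is $u$. The raise is at most $nu$.

Suppose $v\ge p$ and $g=\sum_iv_i\ge2n^2u_0$. Some agent has $v_i-p_i'\ge g/n$, and some scale satisfies $g/(2n^2)<u\le g/n^2$. For this pair, $q^{u,i}\le v$. Hence for every $v$,
\[
\GFT(p,v)\le2n^2\Bigl(u_0+\sum_{u,i}\PRO(q^{u,i},v)\Bigr).
\]
Sum over $t\le\tau$, apply \eqref{e:exp3}, and note that $Tu_0=T^{(n-2)/(n-1)}$.
\end{proof}

\section{Conclusions}

The bilateral exponent $3/4$ can be achieved in every posted-price market, however many agents and goods it has. In a large double auction it describes only exponentially long horizons. Before that, the loss per round is $(n/\log T)^{2/3}$ up to logarithmic factors in $n$.

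Several questions remain. Our bounds for the double auction differ by a factor $O(\log^{4/3}n)$ and do not cover horizons below $n^3$. The lower bound uses the order of service, so uniformly random rationing may behave differently. Finally, we do not know the size of the loss at polynomial horizons in large matching markets or large combinatorial markets.

\begin{thebibliography}{99}
\bibitem{ACFS02} P.~Auer, N.~Cesa-Bianchi, Y.~Freund, and R.~E. Schapire. The nonstochastic multiarmed bandit problem. \emph{SIAM Journal on Computing}, 32(1), 2002.
\bibitem{BFN24} M.~Babaioff, A.~Frey, and N.~Nisan. Learning to maximize gains from trade in small markets. In \emph{EC}, 2024.
\bibitem{BCLM26} F.~Bacchiocchi, M.~Castiglioni, A.~Lunghi, and A.~Marchesi. Support-dependent regret rates for profit maximization in multilateral trade. arXiv:2610.08611, 2026.
\bibitem{Ben80} J.~L. Bentley. Multidimensional divide-and-conquer. \emph{Communications of the ACM}, 23(4), 1980.
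\bibitem{BCCF24} M.~Bernasconi, M.~Castiglioni, A.~Celli, and F.~Fusco. No-regret learning in bilateral trade via global budget balance. In \emph{STOC}, 2024.
\bibitem{CH88} R.~J. Carroll and P.~Hall. Optimal rates of convergence for deconvolving a density. \emph{Journal of the American Statistical Association}, 83(404), 1988.
\bibitem{CLM26a} M.~Castiglioni, A.~Lunghi, and A.~Marchesi. The sample complexity of uniform approximation for multi-dimensional CDFs and fixed-price mechanisms. arXiv:2602.10868, 2026.
\bibitem{CLM26b} M.~Castiglioni, A.~Lunghi, and A.~Marchesi. Optimal regret for profit maximization in bilateral trade. arXiv:2611.09558, 2026.
\bibitem{CCCFL21} N.~Cesa-Bianchi, T.~Cesari, R.~Colomboni, F.~Fusco, and S.~Leonardi. Bilateral trade: A regret minimization perspective. \emph{Mathematics of Operations Research}, 49(1), 2024. Preprint 2021.
\bibitem{CCCFL24} N.~Cesa-Bianchi, T.~Cesari, R.~Colomboni, F.~Fusco, and S.~Leonardi. Regret analysis of bilateral trade with a smoothed adversary. \emph{Journal of Machine Learning Research}, 25, 2024.
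\bibitem{CJLZ25} H.~Chen, Y.~Jin, P.~Lu, and C.~Zhang. Tight regret bounds for fixed-price bilateral trade. Preprint, 2025.
\bibitem{LCM25} A.~Lunghi, M.~Castiglioni, and A.~Marchesi. Online two-sided markets: Many buyers enhance learning. arXiv:2503.01529, 2025.
\bibitem{MS83} R.~B. Myerson and M.~A. Satterthwaite. Efficient mechanisms for bilateral trading. \emph{Journal of Economic Theory}, 29(2), 1983.
\bibitem{SW23} S.~Singla and Y.~Wang. Bandit sequential posted pricing via half-concavity. arXiv:2312.12794, 2023.
\end{thebibliography}

\end{document}
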